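\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intr}{int}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}

\title[Three-dimensional Alexandrov spaces]{A stable classification of closed three-dimensional Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all closed three-dimensional Alexandrov spaces up to connected sum with the suspension of $\Real P^2$ and one local move, which preserves the homotopy type. The complete invariant is the fundamental group together with the image of the mod $2$ fundamental class, and every value of this invariant occurs. We also determine which finite $3$-complexes are stably homotopy equivalent to non-manifold Alexandrov $3$-spaces. As applications, we obtain stable versions of the Poincar\'e and Borel conjectures for these spaces, with no assumption of symmetry or collapse.
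\end{abstract}

\maketitle

\section{Introduction and results}

A closed three-dimensional Alexandrov space (of curvature bounded below) is a topological manifold away from finitely many points. Each of these \textit{singular points} has a neighborhood homeomorphic to the cone $K$ over $\Real P^2$. The simplest non-manifold example is the suspension $P=\Susp(\Real P^2)$. We write $rP$ for the connected sum of $r$ copies of $P$. All connected sums are taken at manifold points, and all spaces are connected.

The topology of these spaces has been determined under several geometric hypotheses. Galaz-Garc\'ia and Guijarro treated non-negative curvature \cite{GG}, and Mitsuishi and Yamaguchi treated collapse \cite{MY}. For circle symmetry, N\'u\~nez-Zimbr\'on extended the work of Raymond \cite{R} as follows.

\begin{theorem}[N\'u\~nez-Zimbr\'on \cite{NZ}]
\label{TH:NZ}
A closed Alexandrov $3$-space with $2r>0$ singular points and an effective, isometric circle action is homeomorphic to $M\# rP$, where $M$ is a closed $3$-manifold carrying an effective circle action with fixed points.
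\end{theorem}

No such list can be expected in general. The quotient of the flat $3$-torus by $-\mathrm{id}$ is simply-connected but is not a connected sum of copies of $P$ (see \cite{GG,NZ}). By a theorem of Aitchison, every finitely presented group is the fundamental group of a closed Alexandrov $3$-space (see \cite{PP}). Kapovich has constructed aspherical examples that are not manifolds \cite{Ka}. These spaces can be geometrized \cite{GG}, but geometrization controls the orbifold fundamental group, of which $\pi_1(X)$ is only a quotient. The introduction of \cite{NZ} singles out the understanding of the full class as an open problem. In this paper we solve a stable form of that problem.

We need one invariant and one move. A closed Alexandrov $3$-space $X$ has a fundamental class $[X]\in H_3(X;\Z_2)$. Its image under the classifying map $X\to B\pi_1(X)$ will be denoted by
\[
\mu_X\in H_3(\pi_1(X);\Z_2).
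\]
Two pairs $(\pi,\mu)$ and $(\pi',\mu')$ are \textit{isomorphic} if some isomorphism $\pi\to\pi'$ takes $\mu$ to $\mu'$.

Let $C_n$ be the boundary connected sum of $n$ copies of $K$. It is contractible, and its boundary is a sphere with $n$ crosscaps, one for each copy. A regular neighborhood of a tree joining four singular points of $X$ is a copy of $C_4$. A \textit{twist} consists of cutting out a copy of $C_4$ and gluing it back by a Dehn twist, in either direction, about the two-sided curve that passes once through each of the four crosscaps. Thus a twist is a particular Dehn surgery. It does not change the homotopy type, because $C_4$ is contractible.

\begin{theorem}
\label{TH:MAIN}
For closed Alexandrov $3$-spaces $X$ and $Y$ the following are equivalent:
\begin{enumerate}
\item The pairs $(\pi_1(X),\mu_X)$ and $(\pi_1(Y),\mu_Y)$ are isomorphic.
\item For some $a,b\geq 0$, the spaces $X\# aP$ and $Y\# bP$ are homotopy equivalent.
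\item For some $a,b\geq 0$, a finite sequence of twists takes $X\# aP$ to a space homeomorphic to $Y\# bP$.
\end{enumerate}
Moreover, every pair $(\pi,\mu)$, with $\pi$ a finitely presented group and $\mu\in H_3(\pi;\Z_2)$, is the invariant of some closed Alexandrov $3$-space.
\end{theorem}

The main implication is from (1) to (3). It says that, after stabilization, a single local move accounts for the whole difference between homotopy equivalence and homeomorphism. For the trivial group it gives a substitute for the Poincar\'e conjecture.

\begin{corollary}
\label{COR:POINCARE}
A closed Alexandrov $3$-space $X$ is simply-connected if and only if, for some $a\geq 0$, the space $X\# aP$ is obtained from a connected sum of copies of $P$ by twists.
\end{corollary}

Our second result identifies the homotopy types that occur, again stably, and bounds the stabilization in (2) for many groups.

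\begin{theorem}
\label{TH:HOMOTOPY}
The following hold:
\begin{enumerate}
\item Let $L$ be a finite connected CW complex of dimension at most $3$, with fundamental group $\pi$. Some wedge $L\vee \sphere^2\vee\dots\vee\sphere^2$ is homotopy equivalent to a closed, non-manifold Alexandrov $3$-space if and only if $H^3(L;\Z\pi)\cong\Z_2$.
\item Let $X$ and $Y$ be closed, non-manifold Alexandrov $3$-spaces with the same invariant $(\pi,\mu)$ and the same number of singular points. Then $X\# sP$ and $Y\# sP$ are homotopy equivalent for $s=0$ if $\pi$ is trivial, for $s=2$ if $\pi$ is finite, and for $s=h+2$ if $\pi$ is virtually polycyclic of Hirsch length $h$.
\end{enumerate}
\end{theorem}

Theorem \ref{TH:MAIN} is not a classification up to homeomorphism. The stabilization in (3) cannot be omitted (Example \ref{EX:LENS}), and we give no bound for it. In particular, for aspherical spaces we prove only a stable form of the Borel conjecture, which was established for circle symmetry in \cite{NZ} and for sufficiently collapsed irreducible spaces in \cite{BN}.

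The closest earlier work is that of Franco Reyna, Galaz-Garc\'ia, G\'omez-Larra\~naga, Guijarro and Heil \cite{FGGGH}. They show that every closed Alexandrov $3$-space arises by generalized Dehn surgery on a link in $\sphere^3$ or in the non-trivial $\sphere^2$-bundle over $\sphere^1$. We use one of their operations, the replacement of a solid Klein bottle by $C_2$, which is the space $B(S_2)$ of \cite{MY}. Their surgeries are unrestricted and change the homotopy type. The invariant $(\pi,\mu)$ is modeled on the fundamental triple of a three-dimensional Poincar\'e complex, studied by Hendriks \cite{He} and Turaev \cite{T}; there, only very special triples occur. The form of Theorem \ref{TH:MAIN}, and the use of bordism in its proof, come from the stable classification of $4$-manifolds \cite{W,Kr}. The word ``cork'' below is borrowed from the theorem of \cite{CFHS,Ma} on simply-connected $4$-manifolds. The main new step is Proposition \ref{PROP:NULL}, which shows that coning off a null-homotopic knot can be stably undone by twists, however the knot is embedded.

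Our paper is organized as follows. In Section \ref{S:CORKS} we show that regluing any $C_n$ is a composition of twists. In Section \ref{S:LOOPS} we study the special case of spaces that differ by coning off a null-homotopic loop. Section \ref{S:GENERAL} reduces Theorem \ref{TH:MAIN} to that case. We prove Theorem \ref{TH:HOMOTOPY} in Section \ref{S:HOMOTOPY}. Section \ref{S:APPLICATIONS} contains the applications to circle symmetry and to the Borel conjecture.

\section{Alexandrov \texorpdfstring{$3$}{3}-spaces and corks}
\label{S:CORKS}

By Perelman's conical neighborhood theorem \cite{Pe}, a closed Alexandrov $3$-space $X$ is obtained from a compact $3$-manifold $X_0$, whose boundary consists of projective planes, by coning off each boundary component (see \cite{GG}). Conversely, any such union underlies a smooth orbifold, and a Riemannian orbifold metric makes it an Alexandrov space. From now on a \textit{space} is a union of this kind. We work in the piecewise linear category and use general position and regular neighborhoods as in \cite{RS}. We write $X_\reg$ for the manifold part of $X$, and $K_p\cong K$ for a regular neighborhood of a singular point $p$.

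We have $\chi(\partial X_0)=2\chi(X_0)$ and $\chi(K)=\chi(\Real P^2)=1$. Therefore
\begin{equation}
\label{EQ:EULER}
\text{the number of singular points of $X$ is $2\chi(X)$.}
\end{equation}
The connected sum $X\# P$ involves no choice, since $X_\reg$ is connected and $P_\reg$ is non-orientable. The collapse $X\# P\to X$ is an isomorphism on fundamental groups and preserves fundamental classes. Hence $X$ and $X\# P$ have the same invariant. Homotopy equivalent spaces also have the same invariant, because $H_3(X;\Z_2)\cong\Z_2$.

A \textit{cork} in $X$ is a copy $C$ of some $C_n$, $n\geq 1$, that is bounded by a surface in $X_\reg$. For example, $K_p$ is a cork. Joining two disjoint corks by a $1$-handle gives a cork. A space $X'$ is obtained from $X$ by \textit{regluing} $C$ if
\[
X'=(X\setminus\intr C)\cup_g C_n
\]
for some homeomorphism $g$ of the boundaries. The quotient maps $X\to X/C=X'/C_n\leftarrow X'$ are then homotopy equivalences.

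\begin{example}
\label{EX:P}
The union of the two cone neighborhoods in $P=\Susp(\Real P^2)$ with $D^2\times I$, where $D^2\subset\Real P^2$ is a disk, is a cork $C_2$. Its complement is the product of a M\"obius band with an interval, which is a solid Klein bottle $Q$. Thus $P=C_2\cup Q$.
\end{example}

\begin{lemma}
\label{L:KLEIN}
Every homeomorphism of the Klein bottle $\partial C_2$ extends over $C_2$.
\end{lemma}

\begin{proof}
Write $C_2$ as the quotient of $D^2\times\sphere^1\subset\mathbb{C}^2$ by $(z,w)\mapsto(-z,\bar w)$. The maps $(z,w)\mapsto (z,-w)$ and $(z,w)\mapsto(\bar z,w)$ descend to $C_2$. The group $H_1(\partial C_2;\Z)$ is generated by the classes $s_1,s_2$ of the two crosscaps, subject to $2s_1=2s_2$. The first map interchanges $s_1$ and $s_2$, and the second changes their signs. So these maps generate a subgroup of order $4$ in the mapping class group of the Klein bottle. This is the whole group \cite{Li}. Isotopies extend over a collar, and the lemma follows.
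\end{proof}

\begin{proposition}
\label{PROP:REGLUE}
Regluing a cork $C_n$ has the same effect, up to homeomorphism, as a finite sequence of twists. If $n\leq 3$, it does not change the homeomorphism type.
\end{proposition}

\begin{proof}
For $n=1$ the mapping class group of the boundary is trivial, and $n=2$ is Lemma \ref{L:KLEIN}. For $n\geq 3$ we use Chillingworth's generators \cite{Ch}, in the reduced form given in \cite{St}. The mapping class group of a sphere with $n$ crosscaps is generated by
\begin{itemize}
\item the Dehn twists about the $n-1$ standard curves passing through two consecutive crosscaps;
\item a crosscap slide supported near the first two crosscaps;
\item if $n\geq4$, the Dehn twist $\tau$ about the standard curve passing through the first four crosscaps.
\end{itemize}
A generator of the first two kinds is supported in $\partial C_2\cap\partial C_n$ for some decomposition $C_n=C_2\,\natural\, C_{n-2}$. It extends over $C_2$ by Lemma \ref{L:KLEIN}, and then over $C_n$ by the identity. Composing the gluing map with it does not change the space. Composing the gluing map with $\tau^{\pm1}$ is a twist along the copy of $C_4$ formed by the first four summands of $C_n$.
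\end{proof}

\begin{definition}
We write $X\sim Y$ for the equivalence relation on spaces generated by homeomorphisms, twists, and the operation $X\mapsto X\# P$.
\end{definition}

By Proposition \ref{PROP:REGLUE}, regluing a cork does not change the equivalence class.

\begin{lemma}
\label{L:ORDER}
We have $X\sim Y$ if and only if condition {\rm (3)} of Theorem \ref{TH:MAIN} holds.
\end{lemma}

\begin{proof}
Clearly (3) implies $X\sim Y$. Conversely, let $X=X_1,\dots,X_l=Y$ be a chain of generating moves and their inverses, and let $N\geq\max_i\chi(X_i)$. Connected sums can be taken away from any given cork. By \eqref{EQ:EULER}, consecutive spaces in the sequence $X_i\#(N-\chi(X_i))P$ are therefore homeomorphic or differ by a twist.
\end{proof}

\section{Coning off a null-homotopic loop}
\label{S:LOOPS}

Let $p$ be a singular point of $X$. A \textit{loop at $p$} is an arc $\beta$ properly embedded in $X_\reg\setminus\intr K_p$, with both endpoints on $\partial K_p$. It is \textit{trivial} if it is parallel to an arc of $\partial K_p$. Let $H(\beta)$ be the union of $K_p$ with a thin $1$-handle around $\beta$. Its boundary is non-orientable of Euler characteristic $-1$, so it is homeomorphic to $\partial C_3$. We \textit{cone off} $\beta$ by forming
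\[
X(\beta)=(X\setminus\intr H(\beta))\cup C_3 .
\]
By Proposition \ref{PROP:REGLUE}, this space depends only on the isotopy class of $\beta$. Disjoint loops at different points can be coned off in either order. Since $C_3$ is contractible and $H(\beta)\simeq\sphere^1$, we have
\begin{equation}
\label{EQ:CELL}
X(\beta)\simeq X/H(\beta)\simeq X\cup_\beta e^2 .
\end{equation}
The aim of this section is to show that, up to $\sim$, the embedding of $\beta$ is irrelevant when $\beta$ is null-homotopic.

\begin{lemma}
\label{L:TRIVIAL}
If $\beta$ is trivial, then $X(\beta)$ is homeomorphic to $X\# P$.
\end{lemma}

\begin{proof}
Put $E=X\setminus\intr K_p$. The complement of $H(\beta)$ is $E$ with a $1$-handle attached to $\partial E\cong\Real P^2$; the cocore of this handle is the disk of parallelism. On the other hand, the decompositions $X=K_p\cup E$ and $P=C_2\cup Q$ give
\[
X\# P=(K_p\,\natural\, C_2)\cup(E\,\natural\, Q).
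\]
Here $K_p\,\natural\, C_2$ is a cork $C_3$, and $E\,\natural\, Q$ is again $E$ with a $1$-handle attached to $\partial E$. As $\partial E$ is connected and non-orientable, there is only one way to attach such a handle, up to homeomorphism. So $X(\beta)$ and $X\# P$ differ by regluing $C_3$, and Proposition \ref{PROP:REGLUE} applies.
\end{proof}

Together with \eqref{EQ:CELL}, this shows that
\begin{equation}
\label{EQ:WEDGE}
X\# P\simeq X\vee\sphere^2\quad\text{if $X$ is not a manifold.}
\end{equation}

Let $D$ be a cork disjoint from $H(\beta)$, and let $c\subset\partial D$ be a simple closed curve, possibly one-sided. Let $b\subset X_\reg$ be a band joining a subarc of $\beta$ to a subarc of $c$, and otherwise disjoint from $K_p\cup\beta\cup D$. Form the band sum of $\beta$ and $c$ along $b$, and push it slightly off $D$. We say that the resulting loop $\beta'$ is obtained by \textit{sliding $\beta$ over $c$}.

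\begin{lemma}
\label{L:SLIDE}
If $\beta'$ is obtained by sliding $\beta$ over a curve in the boundary of a cork disjoint from $H(\beta)$, then $X(\beta)\sim X(\beta')$.
\end{lemma}

\begin{proof}
Let $D\cong C_n$ be the cork, and let $G$ be a regular neighborhood of $K_p\cup\beta\cup b\cup D$. Collapse $b$ onto the union of its two ends and its core. This shows that $G$ is, up to isotopy, the union of $H(\beta)$, $D$ and a $1$-handle joining them. We can also collapse $b$ from the end lying on $\beta$ onto its other three sides. The result is the union of $K_p$, $D$ and the band sum before it is pushed off $D$. Pushing it off, and keeping one short arc that joins it to $D$, does not change the regular neighborhood. So $G$ is also the union of $H(\beta')$, $D$ and a $1$-handle joining them.

When we replace $H(\beta)$ by $C_3$, the set $G$ becomes $C_3\,\natural\, D\cong C_{n+3}$. The same is true for $\beta'$. Thus each of $X(\beta)$ and $X(\beta')$ is the union of $X\setminus\intr G$ with a copy of $C_{n+3}$. They differ by regluing a cork.
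\end{proof}

The hypothesis that $D$ is disjoint from $H(\beta)$ matters. To let $\beta$ cross itself we would like to slide it over one of its own meridians. However, the union of $H(\beta)$ with the band contains an additional loop, which may be essential in $X$. We get around this by first placing the meridian on a separate cork.

\begin{lemma}
\label{L:CROSSING}
If $\beta'$ is obtained from $\beta$ by a crossing change in $X_\reg$, then $X(\beta)\sim X(\beta')$.
\end{lemma}

\begin{proof}
There is a small disk $\Delta\subset X_\reg$, meeting $\beta$ transversally and only at its center, such that $\beta'$ is a band sum of $\beta$ with $\partial\Delta$. The band meets $\Delta$ only along one of its ends. Let $m\subset\Delta$ be the concentric circle of half the radius. It is a meridian of both $\beta$ and $\beta'$.

By \eqref{EQ:EULER} there is a singular point $q\neq p$. Choose an arc $\sigma$ from $\partial K_q$ to $m$ that misses $K_p$, $\beta$ and the band, and meets $\Delta$ only at its endpoint. Let $\gamma$ be the loop at $q$ obtained as the band sum, along $\sigma$, of a trivial loop $\gamma_0$ with $m$. After an isotopy supported away from $\beta\cup\beta'$, the set $H(\gamma)$ is a regular neighborhood of $K_q\cup\sigma\cup m$.

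In $X(\beta)$, the circle $m$ is parallel to a curve in the boundary of the cork that replaces $H(\beta)$. So $\gamma$ is obtained by sliding $\gamma_0$ over this curve. Lemmas \ref{L:SLIDE} and \ref{L:TRIVIAL} give
\[
X(\beta)(\gamma)\sim X(\beta)(\gamma_0)\sim X(\beta).
\]
In the same way, $X(\beta')(\gamma)\sim X(\beta')$.

In $X(\gamma)$, the circle $\partial\Delta$ is parallel to a curve in the boundary of the cork that replaces $H(\gamma)$, namely the outer circle of $\Delta\cap\partial H(\gamma)$. This cork is disjoint from $H(\beta)$, and $\beta'$ is obtained by sliding $\beta$ over that curve. Lemma \ref{L:SLIDE} gives $X(\gamma)(\beta)\sim X(\gamma)(\beta')$. Since the order in which we cone off disjoint loops does not matter,
\[
X(\beta)\sim X(\beta)(\gamma)\sim X(\beta')(\gamma)\sim X(\beta').\qedhere
\]
\end{proof}

\begin{proposition}
\label{PROP:NULL}
Let $p$ be a singular point of the summand $P$ in $X\# P$. Let $\beta$ be a loop at $p$ such that $H(\beta)$ is null-homotopic in $X\# P$. Then $(X\# P)(\beta)\sim X$.
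\end{proposition}

\begin{proof}
Let $W=(X\# P)\setminus\intr K_p$. The space $P\setminus\intr K_p$ is a cone, so the inclusion $W\subset X\# P$ is an isomorphism on fundamental groups. Let $W_0$ be the compact manifold obtained from $W$ by removing $\intr K_q$ for all singular points $q\neq p$. We may assume that $\beta\subset W_0$. The kernel of $\pi_1(W_0)\to\pi_1(W)$ is normally generated by one-sided curves $s_q\subset\partial K_q$, $q\neq p$, and each of them has order two.

Close up $\beta$ by an embedded arc in $\partial K_p$. The resulting loop is trivial in $\pi_1(W)$, so in $\pi_1(W_0)$ it is a finite product of conjugates of the $s_q$. Sliding $\beta$ over $s_q$ multiplies this element by a conjugate of $s_q$. Every conjugate can be obtained, because the core of the band can be chosen in any homotopy class. Hence finitely many slides over the corks $K_q$ turn $\beta$ into a loop that is homotopic in $W_0$, relative to its endpoints, to a trivial loop $\beta_0$. By general position, this homotopy is a finite sequence of isotopies and crossing changes. Lemmas \ref{L:SLIDE}, \ref{L:CROSSING} and \ref{L:TRIVIAL} now give
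\[
(X\# P)(\beta)\sim(X\# P)(\beta_0)\sim X.\qedhere
\]
\end{proof}

\section{Classification in the general case}
\label{S:GENERAL}

In this section we prove Theorem \ref{TH:MAIN}. We attach an equivalence class to every space whose fundamental group maps onto $\pi$. We then show that for manifolds this class depends only on the image of the fundamental class.

Let $k\subset X_\reg$ be a knot. Form $X\# P$ away from $k$, and join $k$ by an arc $\sigma$ to $\partial K_p$, where $p$ is a singular point of the new summand. A regular neighborhood $H$ of $K_p\cup\sigma\cup k$ has the form $H(\beta)$ for a loop $\beta$ at $p$. We write
\[
X\langle k\rangle=(X\# P)(\beta).
\]
This space may depend on $\sigma$, and any choice is allowed. By \eqref{EQ:CELL}, its fundamental group is the quotient of $\pi_1(X)$ by the normal closure of $k$. For a link with components $k_1,\dots,k_m$ we define $X\langle k_1,\dots,k_m\rangle$ in the same way. We use $m$ different summands $P$, and disjoint arcs that enter only their own summand.

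Fix a finitely presented group $\pi$. A \textit{marking} of $X$ is an epimorphism $\varphi\colon\pi_1(X)\to\pi$. We write $\varphi_*[X]\in H_3(\pi;\Z_2)$ for the image of the fundamental class. A marking of $X$ induces markings of $X\# P$, of any space obtained by regluing a cork, and of $X\langle k\rangle$ when $k\in\ker\varphi$. We denote all of them by $\varphi$. These operations preserve $\varphi_*[X]$. For the last one, this is because $X\# P$ and $X\langle k\rangle$ both map onto $(X\# P)/H$, and their fundamental classes have the same image there.

Since $\pi$ is finitely presented, $\ker\varphi$ is normally generated by the components of some link $k_1,\dots,k_m$ in $X_\reg$. The space $X\langle k_1,\dots,k_m\rangle$ has invariant $(\pi,\varphi_*[X])$.

\begin{definition}
The \textit{reduction} $R(X,\varphi)$ is the equivalence class of $X\langle k_1,\dots,k_m\rangle$ under $\sim$.
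\end{definition}

\begin{lemma}
\label{L:REDUCTION}
The class $R(X,\varphi)$ does not depend on the choices made. If $\varphi$ is an isomorphism, it is the class of $X$. It is unchanged by regluing a cork, by passing to $X\# P$, and by passing to $X\langle k\rangle$ with $k\in\ker\varphi$.
\end{lemma}

\begin{proof}
A choice consists of a link, some arcs, and small balls in which the summands $P$ are inserted. By general position, two choices can be made disjoint. Let $Z$ and $Z'$ be the resulting spaces, and let $Z''$ be the result of performing both constructions. The knots of the second choice are null-homotopic in $Z$. Applying Proposition \ref{PROP:NULL} once for each of them, we get $Z''\sim Z$. Similarly, $Z''\sim Z'$. If $\varphi$ is an isomorphism, we may use the empty link.

For the last assertion, make all choices away from the given cork or summand. Then the two operations commute with the construction. Finally, a choice for $X\langle k\rangle$ can be made in $X_\reg$, away from $k$, its arc and its ball. Together with $k$, it is a choice for $X$.
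\end{proof}

\begin{lemma}
\label{L:MOVES}
The class $R(X,\varphi)$ is unchanged by each of the following operations:
\begin{enumerate}
\item Dehn surgery on an orientation-preserving knot $k\in\ker\varphi$.
\item Replacing by $C_2$ a solid Klein bottle in $X_\reg$ whose core $k$ lies in $\ker\varphi$.
\item Connected sum with an $\sphere^2$-bundle over $\sphere^1$, with any extension of $\varphi$.
\item Connected sum with $\Real P^2\times\sphere^1$, with any extension of $\varphi$ that is trivial on $\pi_1(\Real P^2)$.
\end{enumerate}
In {\rm (1)} and {\rm (2)}, the new marking is the one that agrees with $\varphi$ on the complement of $k$.
\end{lemma}

\begin{proof}
In (1) and (2), $\varphi$ is trivial on the boundary of a regular neighborhood of $k$. So the new marking exists, and it is trivial on the piece that is glued in. Let $X'$ be the new space.

(1) Let $k'$ be the core of the new solid torus. Use the same arc and the same summand to form $X\langle k\rangle$ and $X'\langle k'\rangle$. These two spaces differ by regluing a cork, so Lemma \ref{L:REDUCTION} applies.

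(2) In $X'\# P$, join the new copy of $C_2$ to $K_p$ by a $1$-handle along $\sigma$. This gives a cork with the same complement as the cork that replaces $H$ in $X\langle k\rangle$. Hence
\[
R(X,\varphi)=R(X\langle k\rangle,\varphi)=R(X'\# P,\varphi)=R(X',\varphi).
\]

(3) The connected sum is obtained from $X$ by removing two balls and identifying the boundary spheres. An arc $\lambda\subset X_\reg$ joining two identified points closes up to a knot $k$. Since $\varphi$ is already onto on $\pi_1(X)$, we can choose $\lambda$ so that $k\in\ker\varphi$. A regular neighborhood of the two balls and $\lambda$ is a ball. It exhibits the space as the connected sum of $X$ with an $\sphere^2$-bundle over $\sphere^1$, possibly a different one, of which $k$ is a section. If this bundle is trivial, a surgery on $k$ gives back $X$, and we use (1). Otherwise the bundle is the double of a solid Klein bottle with core $k$. Replacing this half by $C_2$ gives $X\# P$, by Example \ref{EX:P}, and we use (2).

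(4) Write $\Real P^2$ as the union of a M\"obius band $B$ and a disk $D^2$, and let $I=[0,1]$ be an arc in $\sphere^1$. By (2), we may replace the solid Klein bottle $B\times I$ by $C_2$. Write $C_2$ as two cones glued along a disk $\Delta$. We glue it in so that the two crosscaps go to the two halves into which $\partial B\times\{1/2\}$ divides $\partial(B\times I)$. Then $\Delta\cup(D^2\times\{1/2\})$ is a non-separating sphere. Cutting the summand along this sphere and capping off with two balls gives the union of $\Real P^2\times[0,1]$ with two cones, which is $P$. So the replacement turns $X\#(\Real P^2\times\sphere^1)$ into the connected sum of $X\# P$ with an $\sphere^2$-bundle over $\sphere^1$. We conclude by (3).
\end{proof}

\begin{proposition}
\label{PROP:BORDISM}
Let $(N_0,\varphi_0)$ and $(N_1,\varphi_1)$ be marked closed $3$-manifolds such that $\varphi_{0*}[N_0]=\varphi_{1*}[N_1]$. Then $R(N_0,\varphi_0)=R(N_1,\varphi_1)$.
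\end{proposition}

\begin{proof}
Unoriented bordism is given by \cite[\S 17]{CF}:
\[
\mathfrak{N}_3(B\pi)\cong H_3(\pi;\Z_2)\oplus\bigl(H_1(\pi;\Z_2)\otimes\mathfrak{N}_2\bigr).
\]
The projection to the first summand is the image of the fundamental class. Its kernel consists of the classes of the maps $\Real P^2\times\sphere^1\to\sphere^1\to B\pi$. By Lemma \ref{L:MOVES}(4), we may therefore assume that $N_0$ and $N_1$ are bordant over $B\pi$.

Choose a connected bordism $W\to B\pi$, and a handle decomposition of $W$ on $N_0$ without $0$-handles or $4$-handles, with handles attached in order of index. Let $N_0'$ and $N_1'$ be the levels just below and just above the $2$-handles, marked by means of $W\to B\pi$. Each $N_i'$ is a connected sum of $N_i$ with $\sphere^2$-bundles over $\sphere^1$. By Lemma \ref{L:MOVES}(3), it has the same reduction as $N_i$. Moreover, $N_1'$ is obtained from $N_0'$ by surgery on a link. The components of this link bound disks in $W$, so they lie in the kernel of the marking. The markings of $N_0'$ and $N_1'$ agree on the complement of the link. Now apply Lemma \ref{L:MOVES}(1) to one component at a time.
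\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:MAIN}]
Twists preserve the homotopy type, so (3) implies (2). We saw in Section \ref{S:CORKS} that (2) implies (1).

Assume (1), and identify both invariants with $(\pi,\mu)$. Join the singular points of $X$ in pairs by disjoint arcs. This gives disjoint corks $C_2$ containing all the singular points. Replace each of them by a solid Klein bottle, obtaining a closed manifold $N_X$. Since $C_2$ is contractible, the identity of the complement extends to a map $N_X\to X$. This map takes $[N_X]$ to $[X]$, and it induces a marking $\varphi_X\colon\pi_1(N_X)\to\pi$ that is trivial on the solid Klein bottles. By Lemmas \ref{L:MOVES}(2) and \ref{L:REDUCTION}, $R(N_X,\varphi_X)$ is the class of $X$. Construct $(N_Y,\varphi_Y)$ in the same way. Both marked manifolds represent $\mu$, so Proposition \ref{PROP:BORDISM} gives $X\sim Y$. By Lemma \ref{L:ORDER}, this is (3).

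Finally, let $(\pi,\mu)$ be given. The class $\mu$ is represented by a map from a closed $3$-manifold $N$ to $B\pi$. After taking connected sums of its components with one another and with copies of $\sphere^2\times\sphere^1$, we may assume that $N$ is connected and that $\pi_1(N)\to\pi$ is onto. If $k_1,\dots,k_m$ normally generate the kernel, then $N\langle k_1,\dots,k_m\rangle$ has invariant $(\pi,\mu)$.
\end{proof}

Corollary \ref{COR:POINCARE} follows by taking $Y=P$.

\begin{example}
\label{EX:LENS}
The spaces $L(5,1)\# P$ and $L(5,2)\# P$ both have invariant $(\Z_5,0)$. Each has only two singular points, so it admits no twist. They are not homeomorphic: their ramified orientable double covers are $L(5,q)\#\overline{L(5,q)}$ for $q=1,2$, and these have different prime summands. Thus the stabilization in Theorem \ref{TH:MAIN}(3) is necessary, even for non-manifold spaces with the same number of singular points.
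\end{example}

\section{Homotopy types}
\label{S:HOMOTOPY}

In this section we prove Theorem \ref{TH:HOMOTOPY}. Put $A=\Z\pi$. For a left $A$-module $F$, let $F^*=\Hom_A(F,A)$. We call a finite connected CW complex $L$ of dimension at most $3$, with fundamental group $\pi$, \textit{admissible} if $H^3(L;A)\cong\Z_2$. Wedging with $\sphere^2$ does not change this group.

A non-manifold space $X$ is admissible. Indeed, $H^3(X;A)=H^3_c(\tilde X;\Z)$, and the universal cover $\tilde X$ is a connected $3$-dimensional pseudomanifold. It is non-orientable, since it contains a two-sided $\Real P^2$. Its top cohomology with compact supports is therefore $\Z_2$.

Let $L$ be admissible. Let $F$ and $F_2$ be the modules of cellular $3$-chains and $2$-chains of $\tilde L$, and let $\Pi=\pi_2(L^{(2)})$. We write $i\colon\Pi\to F_2$ for the inclusion of $\Pi$ as the module of $2$-cycles. The $3$-cells are attached according to a homomorphism $\alpha\colon F\to\Pi$. The homotopy type of $L$ relative to $L^{(2)}$ depends only on $\alpha$, up to isomorphisms of $F$. There is an exact sequence
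\begin{equation}
\label{EQ:PRESENTATION}
F_2^*\xrightarrow{\ (i\alpha)^*\ }F^*\xrightarrow{\ \varepsilon\ }\Z_2\longrightarrow 0 .
\end{equation}
Applying $\Hom_A(\,\cdot\,,A)$ and $\Hom_A(\,\cdot\,,\Z_2)$, we obtain
\begin{equation}
\label{EQ:H3}
H_3(\tilde L;\Z)=0,\qquad H_3(L;\Z_2)\cong\Z_2 .
\end{equation}
The second group is generated by $\varepsilon\in\Hom_A(F^*,\Z_2)=\Z_2\otimes_AF$. Let $\mu_L\in H_3(\pi;\Z_2)$ be the image of this generator. Extending the chain complex of $\tilde L^{(2)}$ to a free resolution of $\Z$ identifies $H_3(\pi;\Z_2)$ with the kernel of $\Z_2\otimes_A\Pi\to\Z_2\otimes_AF_2$. If we regard $\alpha$ as an element of $F^*\otimes_A\Pi$, then
\begin{equation}
\label{EQ:MU}
\mu_L=(\varepsilon\otimes1)(\alpha)\in\Z_2\otimes_A\Pi .
\end{equation}

\begin{proposition}
\label{PROP:ADMISSIBLE}
Two admissible complexes $L$ and $L'$ with the same invariant $(\pi,\mu)$ become homotopy equivalent after wedging each with finitely many copies of $\sphere^2$.
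\end{proposition}

\begin{proof}
We use primes for the data of $L'$. By a theorem of Whitehead \cite{Wh}, any isomorphism between the fundamental groups of two finite $2$-complexes is induced by a homotopy equivalence, after wedging with $2$-spheres. So we may assume that $L$ and $L'$ have the same $2$-skeleton $J$, and that $\mu_L=\mu_{L'}$.

Next we arrange that $(F,\varepsilon)=(F',\varepsilon')$. Wedge $J$ with spheres indexed by bases of $F$ and $F'$. In $L$, fill in the spheres indexed by $F'$ with $3$-cells; in $L'$, fill in those indexed by $F$. Up to homotopy, this only wedges $L$ and $L'$ with spheres. Both complexes now have $F\oplus F'$ as their module of $3$-chains. The maps in \eqref{EQ:PRESENTATION} are $(\varepsilon,0)$ and $(0,\varepsilon')$. Choose $u\colon F^*\to F'^*$ and $u'\colon F'^*\to F^*$ with $\varepsilon'u=\varepsilon$ and $\varepsilon u'=\varepsilon'$. Composing $(\varepsilon,0)$ with the automorphism $(x,y)\mapsto(x+u'y,y)$, and $(0,\varepsilon')$ with the automorphism $(x,y)\mapsto(x,y+ux)$, gives $(\varepsilon,\varepsilon')$ in both cases. After a change of basis of the $3$-cells, we may thus assume that $F=F'$ and $\varepsilon=\varepsilon'$.

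By \eqref{EQ:MU}, the map $\varepsilon\otimes1$ kills $\alpha'-\alpha$. Tensor the sequence \eqref{EQ:PRESENTATION}, for $L$ and for $L'$, with $\Pi$. By right exactness, there are $h,h'\in\Hom_A(F_2,\Pi)$ such that
\[
\alpha'=\alpha+h\,i\,\alpha,\qquad \alpha=\alpha'+h'\,i\,\alpha'.
\]
Let $J^+$ be the wedge of $J$ with one sphere for each $2$-cell of $J$, so that $\pi_2(J^+)=\Pi\oplus F_2$. For any endomorphism $\psi$ of $F_2$, the automorphisms
\[
(x,y)\mapsto(x+hy,\,y),\qquad (x,y)\mapsto(x,\,y+\psi ix)
\]
are induced by self-maps of $J^+$ that fix the $1$-skeleton. The first map changes each new sphere by an element of $\Pi$. The second changes each $2$-cell $e$ of $J$ by the spherical class $\psi(e)$. Both are homotopy equivalences, since they induce isomorphisms on $\pi_1$ and on the homology of the universal cover. We apply the second with $\psi=1$, then the first, and then the second with $\psi=-(1+ih')$. The attaching homomorphism changes as follows:
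\[
(\alpha,0)\longmapsto(\alpha,i\alpha)\longmapsto(\alpha',i\alpha)\longmapsto(\alpha',0).
\]
The first and last terms describe $L$ and $L'$, each wedged with the new spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:HOMOTOPY}(1)]
The condition is necessary, because non-manifold spaces are admissible. Conversely, let $L$ be admissible. By Theorem \ref{TH:MAIN} there is a space $X$ with invariant $(\pi,\mu_L)$. After a connected sum with $P$, we may assume that it is not a manifold. By Proposition \ref{PROP:ADMISSIBLE} and \eqref{EQ:WEDGE}, some wedge of $L$ with $2$-spheres is homotopy equivalent to some $X\# bP$.
\end{proof}

For the second part we adapt the cancellation argument of Bass \cite{Ba}, which was applied to $2$-complexes in \cite{HK}. A sequence in $A$ is \textit{unimodular} if it generates $A$ as a right ideal. The ring $A$ has \textit{stable rank at most $s$} if, for every $n\geq s$ and every unimodular $(a_1,\dots,a_{n+1})$, some sequence $(a_1+a_{n+1}c_1,\dots,a_n+a_{n+1}c_n)$ is unimodular. In that case the elementary matrices act transitively on unimodular sequences of length $s+1$ \cite[Chapter V]{Ba}. The stable rank of $\Z\pi$ is at most $2$ for finite $\pi$ \cite{Ba}, and at most $h+2$ for virtually polycyclic $\pi$ of Hirsch length $h$ \cite[6.6.1 and 6.7.4]{MR}.

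\begin{lemma}
\label{L:CANCEL}
Suppose that $A$ has stable rank at most $s$. Let $L$ and $L'$ be admissible, where $L$ is the wedge of a complex $L_0$ with $s$ copies of $\sphere^2$. If $L\vee\sphere^2\simeq L'\vee\sphere^2$, then $L\simeq L'$.
\end{lemma}

\begin{proof}
Let $M_0=\pi_2(L_0)$ and $M'=\pi_2(L')$. Let $\kappa_0\in H^3(\pi;M_0)$ and $\kappa'\in H^3(\pi;M')$ be the first $k$-invariants. Identify the fundamental groups by the given equivalence. It induces an isomorphism
\[
\theta\colon M'\oplus A\to M_0\oplus A^{s+1}
\]
that takes $(\kappa',0)$ to $(\kappa_0,0)$. Let $f$ be the composition of $\theta^{-1}$ with the projection to $A$, and let $f_0=f|_{M_0}$. Then $f_{0*}\kappa_0=0$.

Write $\theta(0,1)=(x,a_1,\dots,a_{s+1})$. Since $f$ takes the value $1$ on this element, the sequence $(a_1,\dots,a_{s+1},f_0(x))$ is unimodular. Choose $c\in A^{s+1}$ such that the sequence $(a_j+f_0(x)c_j)$ is unimodular. We compose $\theta$ with three automorphisms of $M_0\oplus A^{s+1}$. The first is $(y,b)\mapsto(y,b+f_0(y)c)$. The second is a product of elementary matrices that takes $(a_j+f_0(x)c_j)$ to $(0,\dots,0,1)$. The third is $(y,b)\mapsto(y-b_{s+1}x,b)$. Each of them fixes $(\kappa_0,0)$, the first one because $f_{0*}\kappa_0=0$.

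The new isomorphism takes $(0,1)$ to the last basis vector. Passing to quotients, we get an isomorphism $\pi_2(L')\to\pi_2(L)$ that preserves the $k$-invariants. Since $\dim L'\leq3$, it is induced by a map $L'\to L$ that is the identity on $\pi$ \cite{MW}. By \eqref{EQ:H3}, this map is a homology isomorphism on universal covers, hence a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:HOMOTOPY}(2)]
By Theorem \ref{TH:MAIN}, we have $X\# aP\simeq Y\# bP$ for some $a$ and $b$, and $a=b$ by \eqref{EQ:EULER}. By \eqref{EQ:WEDGE}, the spaces $X$ and $Y$ become homotopy equivalent after wedging each with $a$ spheres. We may assume $a\geq s$. Lemma \ref{L:CANCEL} cancels all but $s$ of the spheres, where $s$ bounds the stable rank. This proves the statements for finite and virtually polycyclic groups.

Now let $X$ be simply-connected, with $2r>0$ singular points. Then $H_3(X;\Z)=0$, $H^3(X;\Z)\cong\Z_2$ and $\chi(X)=r$. Hence $H_2(X;\Z)\cong\Z^{r-1}\oplus\Z_2$, and $X$ is a Moore space for this group. Its homotopy type therefore depends only on $r$, and it is that of $rP$.
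\end{proof}

\section{Circle symmetry and the Borel conjecture}
\label{S:APPLICATIONS}

We first locate the spaces of Theorem \ref{TH:NZ} in the classification.

\begin{corollary}
Let $X$ and $Y$ be closed, non-manifold Alexandrov $3$-spaces with effective, isometric circle actions. Then $X\sim Y$ if and only if $\pi_1(X)\cong\pi_1(Y)$.
\end{corollary}

\begin{proof}
By Theorem \ref{TH:NZ}, $X$ has the same invariant as a closed $3$-manifold $M$ carrying a circle action with fixed points. By \cite{R}, $M$ is a connected sum of $\sphere^3$ with $\sphere^2$-bundles over $\sphere^1$, copies of $\Real P^2\times\sphere^1$, and lens spaces. So $\pi_1(X)$ is a free product of copies of $\Z$, copies of $\Z_2\times\Z$, and finite cyclic groups. These factors are determined by $\pi_1(X)$, up to isomorphism and order.

The class $\mu_X$ is the sum of the classes of the summands. It has no component on $\Z$ or on a cyclic group of odd order. On a cyclic group of even order, it is the only non-zero element of the third homology. On $\Z_2\times\Z$, it is the class of $\Real P^2\times\sphere^1$. Thus $\pi_1(X)$ determines the pair $(\pi_1(X),\mu_X)$ up to isomorphism. The same holds for $Y$, and Theorem \ref{TH:MAIN} applies.
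\end{proof}

Recall that the Borel conjecture asserts that closed aspherical manifolds with isomorphic fundamental groups are homeomorphic. In dimension three it follows from geometrization (see \cite{KL}). For Alexandrov $3$-spaces we obtain the following statement, which requires neither symmetry nor collapse.

\begin{theorem}[Stable Borel conjecture for Alexandrov $3$-spaces]
Let $X$ and $Y$ be closed, aspherical Alexandrov $3$-spaces with fundamental group $\pi$. Then the following hold:
\begin{enumerate}
\item Each of $X$ and $Y$ has exactly $2\chi(\pi)$ singular points.
\item For some $a\geq0$, a finite sequence of twists takes $X\# aP$ to a space homeomorphic to $Y\# aP$.
\item If $\chi(\pi)=0$, in particular if $\pi$ has an infinite amenable normal subgroup, then $X$ and $Y$ are homeomorphic manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
Both spaces are homotopy equivalent to $B\pi$. So (1) follows from \eqref{EQ:EULER}. Statement (2) follows from Theorem \ref{TH:MAIN}; the numbers of summands agree by (1), since twists preserve the number of singular points. If $\chi(\pi)=0$, then $X$ and $Y$ are manifolds by (1), and hence they are homeomorphic. Finally, a finite aspherical complex whose fundamental group has an infinite amenable normal subgroup has Euler characteristic zero, by a theorem of Cheeger and Gromov \cite{CG}.
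\end{proof}

\end{document}
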